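# Near-Optimal Twin-Field Quantum Key Distribution with a Negatively Charged Quantum Dot

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recent study of a negatively charged quantum dot found that its advantage over Poisson-distributed sources (PDS) in quantum key distribution (QKD) is lost at long distances. We give a twin-field protocol for this emitter that removes the crossover, and prove its asymptotic security against general attacks. The bit is stored in the electron spin, and key is extracted from balanced groups of detection events. Under pure loss the rate exceeds $0.1568\,\tau$ bits per pulse, where $\tau$ is the transmittance of one arm. This is 2.5 times the ceiling of the formula used in that study and more than twice the best high-loss laser rate known to us. With the realistic link parameters of that study and a visibility of 0.90, the protocol stays above its PDS benchmark throughout the high-loss regime at 20% collection efficiency. We also prove that, at high loss, no protocol using the twin-field relay can exceed $0.177\,\tau$ with single-photon sources, or $0.311\,\tau$ with any light source. The latter bound is 4.6 times smaller than the single-repeater bound.

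## 1. Introduction

Quantum key distribution lets two distant users establish a key whose secrecy rests on quantum mechanics. Over a direct link of transmittance $\eta_t$, the secure key rate (SKR) is at most $-\log_2(1-\eta_t)$ [1]. Twin-field QKD (TF-QKD) reaches a rate proportional to $\sqrt{\eta_t}$ by interfering the users' pulses at an untrusted relay [2].

Secure laser versions encode the bit in the sign of a coherent state [3–5] or in the decision to send a pulse [6]. The second approach is improved by actively odd-parity pairing (AOPP) [7]. Gaussian modulation has also been analyzed [8]. Write $\tau=\eta_d\sqrt{\eta_t}$, where $\eta_d$ is the detector efficiency. The largest high-loss laser rate that we know of is $0.0714\,\tau$ [5], while the usual upper limit is the single-repeater bound $-\log_2(1-\tau)\simeq1.443\,\tau$ [9].

Quantum dots (QDs) offer a way to narrow this gap. Their use in cryptography was benchmarked in Ref. [10], and TF-QKD with superpositions of vacuum and one photon was proposed in Refs. [11,12]. Kumar [13] modeled a negatively charged QD in an elliptical micropillar and inserted its photon statistics into the decoy-state BB84 and original TF-QKD formulas. The QD led at short and intermediate distances, but PDS overtook it at long distances. The TF-QKD formula used there assumes that revealing the global phase does not help the eavesdropper, and it cannot exceed $\tau/16$.

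In this work, we replace that TF-QKD analysis with a provably secure protocol, show that the crossover disappears, and bound the remaining room for improvement. The protocol builds on sending-or-not-sending [6], AOPP [7], and advantage distillation [14,15]. Its grouping step combines the active selection of AOPP with the recursive halving that Czechlewski et al. used for entanglement purification [16]. It is also related to key exchange from a deal of cards [17]. Our upper bounds follow the relative-entropy method [1], which has been applied to measurement relays [18] and recently to amplitude damping [19]. The new elements are the balanced-group protocol, its rate, and the explicit bounds for the twin-field relay. We do not revisit BB84.

## 2. Theory: Modelling of the source and protocol

In the device of Ref. [13], the pump takes the spin state $|{\downarrow}\rangle$ to a trion, which emits a cavity photon and leaves the spin in $|{\uparrow}\rangle$. Partial excitation of this ideal $\Lambda$ system gives
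$$\sqrt{1-s}\,|{\downarrow}\rangle|0\rangle+\sqrt s\,|{\uparrow}\rangle|1\rangle .$$
The spin records the photon number, so the light alone lacks the coherence that TF-QKD needs.

We therefore encode the spin first. The same spin-selective pump is then applied in every round, which ideally performs the known state transfer [20,21]
$$(\alpha|{\uparrow}\rangle+\beta|{\downarrow}\rangle)|0\rangle\ \mapsto\ |{\uparrow}\rangle(\alpha|0\rangle+\beta|1\rangle).$$
Bit 0 is the dark state $|{\uparrow}\rangle$ and bit 1 is the bright state $|{\downarrow}\rangle$.

For security, we assume that the spin is freshly prepared in the specified state and that nothing else depends on the chosen setting. No assumption is made about the emitted light. Multiphoton emission and dephasing are therefore covered without decoy states.

Call a group of rounds *balanced* for a user if exactly half of that user's bits in it are 1. The protocol is as follows.

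1. Alice prepares the bit $a=1$ with probability $s$, and Bob prepares $b=1$ with probability $t$. In a small random fraction of rounds, Alice instead prepares $\sqrt{1-s}\,|{\uparrow}\rangle+e^{i\theta_A}\sqrt s\,|{\downarrow}\rangle$, with $\theta_A$ a random multiple of $\pi/2$. Bob does likewise with $t$ and $\theta_B$.
2. The relay announces $y=\pm1$ if only the corresponding detector clicks, and $y=0$ otherwise. The users disclose the test rounds and a small sample of the others. They retain the undisclosed rounds with $y\ne0$.
3. Bob announces his number of ones. He chooses, uniformly at random, a largest collection of disjoint groups of $2^J$ rounds that are balanced for him, and announces their positions.
4. Alice announces her number of ones in each group. A group that is balanced for her is kept. Any other group is split by Bob, uniformly at random, into two halves that are balanced for him, and this step is repeated on each half. A pair that fails is discarded.
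5. Bob's bits in the kept groups undergo error correction, with inefficiency $f$, and privacy amplification.

Let $m_{ab}$ be the probability of $y\neq0$ given $(a,b)$. Let $P_{ab}$ be the corresponding joint probability, for example $P_{10}=s(1-t)m_{10}$. The disclosed data determine
$$m_c=\frac{\langle y\cos(\theta_A-\theta_B)\rangle}{\sqrt{st(1-s)(1-t)}},\qquad v=\frac{|m_c|}{\sqrt{m_{01}m_{10}}},\qquad \kappa=\frac{m_{00}m_{11}}{m_{01}m_{10}},\tag{1}$$
where the average is over rounds in which both users test.

To predict performance, let $\eta_s$ be the mean photon number that the bright state delivers to the fiber. Put $T=\eta_s\tau$ and $\xi=Y_0/T$, where $Y_0$ is the dark-count probability. To first order in $\tau$ and $Y_0$,
$$m_{00}=T\xi,\quad m_{01}=m_{10}=T(1+\xi),\quad m_{11}=T(2+\xi),\quad m_c=VT.\tag{2}$$
The visibility $V$ is the product of the source coherence and $1-2e_d$, where $e_d$ is the alignment error.

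Below, $\log$ has base 2, $h$ is the binary entropy, and
$$c(u)=1-h\!\left(\tfrac{1-u}{2}\right),\qquad g(u)=(1+u)\log(1+u)-u\log u .$$

## 3. Results and discussions

### A. Secure Key Rate

Let $\Gamma_r$ be the density matrix, indexed by balanced strings of length $2r$, whose entry for two strings at Hamming distance $d$ is $v^{d}/\binom{2r}{r}$. Define $H_r=\log\binom{2r}{r}-S(\Gamma_r)$, where $S$ is the von Neumann entropy.

**Result 1.** *Let $\nu_w$ be the number of kept groups of size $2w$ per transmitted round. The following SKR is asymptotically achievable against general attacks:*
$$R=\sum_w\nu_w\sum_{j=0}^{w}\pi_{wj}\left[H_{w-j}-f\log\frac{\binom wj^2}{\pi_{wj}}\right],\qquad \pi_{wj}=\frac{\binom wj^2\kappa^j}{\sum_i\binom wi^2\kappa^i}.\tag{3}$$
*If loss is the only imperfection and $f=1$, the choice $s=1/3$, $t=1/5$, $J=3$ gives, at every distance,*
$$R\ \ge\ \frac{2T}{15}\left[1+\frac14\log\frac32+\frac1{32}\log\frac{35}{18}\right]>0.1568\,T.\tag{4}$$

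The proof is in Appendix A. The gain over pairing comes from the number of balanced patterns. Four balanced pairs carry 4 bits, whereas one balanced group of eight rounds carries $\log70\simeq6.13$ bits. A failed group still yields its good halves, so under pure loss nothing is sacrificed by trying the large group first.

**Table 1.** Pure-loss coefficients $R/\tau$ as $\tau\to0$, for $\eta_s=1$ and $f=1$.

| Protocol or bound | $R/\tau$ |
|---|---|
| Formula of Ref. [13], ideal single photons | $\le0.0625$ |
| Binary-phase laser protocol, tight analysis [5] | 0.0714 |
| Phase-encoded vacuum–photon superpositions, one-way processing | 0.110 |
| AOPP [7] with ideal single photons and optimal $s,t$ | 0.134 |
| **This work, achievable** | **0.1568** |
| **This work, upper bound for at most one photon per pulse** | **0.177** |
| **This work, upper bound for any light** | **0.311** |
| Single-repeater bound [9] | 1.443 |

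The third and fourth rows are our own evaluations of existing methods (Appendix B). The third uses the type of source considered in Refs. [11,12], whose simulations we have not reproduced. Comparison with the second row shows that, at high loss, the QD beats the laser whenever $\eta_s\ge0.46$.

### B. Comparison with Poissonian Sources at Long Distances

When dark counts matter, we take $J=1$ and combine $n$ kept pairs in a repetition code. For $s=1/3$, $t=1/5$ and the model of Eq. (2), Appendix A gives $R=T\psi_n(\xi)$, where
$$\psi_n(\xi)=\frac{2(1+\xi)^2}{15(1+3\xi)}\;\frac{c(v^{2n})-f\,g(\kappa^n)}{n(1+\kappa)^{n-1}},\qquad v=\frac{V}{1+\xi},\quad\kappa=1-\frac1{(1+\xi)^2}.\tag{5}$$
This rate is positive for some $n$ whenever $v^4>\kappa$, that is, whenever
$$\xi(2+\xi)(1+\xi)^2<V^4.\tag{6}$$

We use the realistic parameters of Ref. [13]: $e_d=4\%$, $f=1.2$, $Y_0=10^{-5}$, $\eta_d=80\%$, and a fiber loss of 0.21 dB/km. We take $V\ge0.90$, which allows a 2% loss of source coherence in addition to misalignment. The 96% brightness reported there, with 20% collection efficiency, gives $\eta_s>0.19$.

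The comparison is made in the high-loss regime, meaning leading order in $\tau$ with $x=Y_0/\tau$ arbitrary. This regime includes the dark-count cutoff, where the crossover was reported.

**Result 2.** *For these parameters, $\max_nT\psi_n$ strictly exceeds each of the following rates, at every $x$ and every laser intensity for which that rate is positive:*

*(i) the PDS twin-field rate of Ref. [13], if $\eta_s\ge0.19$;*

*(ii) the rate of any twin-field protocol in which both users encode in $|{\pm\alpha}\rangle$ and apply standard one-way error correction and privacy amplification [3–5], if $\eta_s\ge0.70$.*

Appendix B shows that these laser rates, when positive, obey
$$R_{\rm(i)}\le\frac{\tau}{16}(0.033-2.2x),\qquad R_{\rm(ii)}\le\tau(0.028-1.07x),\tag{7}$$
and that Eq. (5) lies above the corresponding line in each case.

The distance is $L=(20/0.21)\log_{10}(\eta_dx/Y_0)$ km. By Eq. (7), benchmark (i) vanishes before 294 km and benchmark (ii) before 317 km. Equation (6) holds for $\xi<0.2049$, so the QD yields key up to at least **332 km** for $\eta_s=0.19$ and **386 km** for $\eta_s=0.70$.

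Lasers can also use repetition codes. For binary-phase encoding, however, the criterion behind Eq. (6) fails beyond 376 km even with perfect alignment (Appendix B).

Part (ii) needs a bright source, and we do not claim it at 20% efficiency. Efficiencies near 70% have been reported in the near infrared [22].

### C. Limits of the Twin-Field Relay

Consider two pure-loss arms of transmittance $\tau$, each carrying one optical mode per round. They end on a balanced beam splitter and two threshold detectors.

Let $C(\tau)$ be the supremum of asymptotic key rates that are secure against an adversary who controls the arms and the relay. The users may employ arbitrary states, quantum memories, adaptive strategies, and unlimited two-way public communication. Let $C_1(\tau)$ be the same quantity when each pulse has at most one photon.

**Result 3.** *As $\tau\to0$,*
$$0.1568\le\frac{C_1(\tau)}{\tau}\le0.177+o(1),\qquad 0.1568\le\frac{C(\tau)}{\tau}\le0.311+o(1).\tag{8}$$

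The lower bounds are Eq. (4), and the upper bounds are proved in Appendix C. Dark counts amount to random processing of the public outcome, so they cannot raise these limits.

An ideal QD with classical post-processing thus attains more than 88% of the optimum for single-photon sources. It also attains more than half of the optimum for any source, including squeezed, cat, and multiphoton states. Relays with nondemolition measurements or feedforward [23,24] are different devices and are not subject to Eq. (8).

## 4. Conclusion

Spin encoding and balanced grouping give the negatively charged QD a TF-QKD protocol that is secure against general attacks. Its high-loss rate with an ideal emitter is within 12% of the best possible for single-photon sources at this relay. For the stated parameters, the reported long-distance advantage of PDS disappears.

The rates are asymptotic. The quantities $\eta_s$ and $V$ are inputs to our analysis, and the spin-selective pump differs from the pulses simulated in Ref. [13], so their values remain to be established for a specific device. The gaps in Eq. (8) remain open, as does the question of whether every possible laser protocol lies below Eq. (4).

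## APPENDIX A: Security Proof and Key Rates

### A.1. Reduction to independent rounds

Alice's preparation is equivalent to creating $\sqrt{1-s}\,|0\rangle_A|{\uparrow}\rangle+\sqrt s\,|1\rangle_A|{\downarrow}\rangle$ and measuring the qubit $A$. She measures $Z$ in key rounds and $X$ or $Y$ in test rounds. Bob's preparation is described in the same way. We give the emitters and all light to the eavesdropper, Eve, and allow her to supply any state of the $N$ triples $(A,B,y)$. Each triple has dimension 12, and an initial random permutation makes the protocol permutation invariant.

The postselection theorem [25] then applies. If such a protocol is $\varepsilon$-secure for all independent, identically distributed inputs purified by Eve, it is $\mathrm{poly}(N)\,\varepsilon$-secure for all inputs once the key is shortened by $O(\log N)$ bits.

The users abort unless their estimates and group frequencies lie within a small tolerance of preset values. For independent rounds, Hoeffding's inequality makes a wrong acceptance exponentially unlikely. Independent copies of a group with bit strings $\mathbf a,\mathbf b$ yield any rate below $H(\mathbf b|E)-fH(\mathbf b|\mathbf a)$, with exponentially small $\varepsilon$ [26–28]. These entropies are continuous, so the tolerance and the test fraction can be sent to zero after $N\to\infty$.

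It remains to show that the kept groups are independent and to compute their entropies.

### A.2. State of one round

Apply the following operations to $AB$ in a successful round:

- $Z_A$ if $y=-1$;
- the phase $e^{i\phi(a+b)}$, with $\phi$ uniformly random;
- a phase rotation and partial dephasing of $A$.

The second operation removes every coherence except that between $|01\rangle$ and $|10\rangle$. By Eq. (1), the real part of this coherence has magnitude $v\sqrt{P_{01}P_{10}}$ in the unnormalized state. The third operation reduces the coherence to exactly that value.

All three are mixtures of diagonal unitaries, so they leave the bits unchanged. An adversary who purifies the averaged state can learn which unitary was applied and recover her original information. It therefore suffices to consider
$$\sum_{a,b}\sqrt{P_{ab}}\,|ab\rangle|e_{ab}\rangle,\qquad\langle e_{01}|e_{10}\rangle=v,\tag{A1}$$
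where all other pairs of the unit vectors $|e_{ab}\rangle$ are orthogonal.

### A.3. Effect of grouping

Fix a transcript of steps 3 and 4. The number of collections available to Bob depends only on his announced numbers of zeros and ones. The number of ways to split a balanced group depends only on its size. Hence the probability of the transcript, given all the bits, is a constant times an indicator function.

This indicator fixes the two Hamming weights in each final group and Bob's weight in the unused rounds. It is a product over these disjoint sets. Conditioned on the transcript, the kept groups are therefore independent. Each consists of $2w$ measured copies of Eq. (A1), conditioned only on $|\mathbf a|=|\mathbf b|=w$.

A kept group has $j$ rounds of type 00, $j$ of type 11, and $w-j$ of each remaining type. Each such configuration has probability proportional to $(P_{00}P_{11})^j(P_{01}P_{10})^{w-j}$, and hence to $\kappa^j$. For a given $\mathbf a$ there are $\binom wj^2$ of them. Thus $j$ has distribution $\pi_{wj}$, and
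$$H(\mathbf b|\mathbf a)=\sum_j\pi_{wj}\log\frac{\binom wj^2}{\pi_{wj}}.$$

Eve can locate the 00 and 11 rounds without disturbance. On the other $2(w-j)$ rounds, $\mathbf b$ is a uniformly random balanced string. Her corresponding pure states have overlaps $v^d$, so their average has the same nonzero spectrum as $\Gamma_{w-j}$. This gives $H(\mathbf b|E)=\sum_j\pi_{wj}H_{w-j}$ and proves Eq. (3).

### A.4. Pure loss

Here $v=1$ and $\kappa=0$, so a kept group gives $\log\binom{2w}{w}$ bits. The exact probabilities are
$$P_{00}=0,\quad P_{10}=\frac{4T}{15},\quad P_{01}=\frac{2T}{15},\quad P_{11}=\frac{2T-T^2}{15}.$$
Bob's ones are the minority, so asymptotically all of them are grouped. At each of them Alice has a zero with probability $q=P_{01}/(P_{01}+P_{11})\ge1/2$. A group of size $2w$ is balanced for her exactly when this happens $w$ times, which has probability $q^w$.

Imagine that all splits are drawn in advance. Both halves of a group that is balanced for Alice are then also balanced for her. We may therefore credit 1 bit to every such pair, a further $\log6-2$ bits to every such group of four, and a further $\log70-2\log6$ bits to every such group of eight. The total is
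$$R=\frac{P_{01}}{q}\left[q+\frac{q^2}{2}\log\frac32+\frac{q^4}{4}\log\frac{35}{18}\right].$$
Using $q\ge1/2$ gives Eq. (4).

### A.5. Pairs and repetition

Put $Q_0=P_{00}+P_{10}$ and $Q_1=P_{01}+P_{11}$. For $J=1$, Bob forms $\min(Q_0,Q_1)$ pairs per round. Each is kept with probability $(P_{01}P_{10}+P_{00}P_{11})/(Q_0Q_1)$, so
$$\nu_1=\frac{(1+\kappa)P_{01}P_{10}}{\max(Q_0,Q_1)}.\tag{A2}$$

A kept pair defines one uniform bit. Alice infers it wrongly with probability $\kappa/(1+\kappa)$, in which case Eve knows it. Otherwise Eve's two states have overlap $v^2$.

For each block of $n$ kept pairs, Bob announces the parity of the first bit with each of the others. Alice accepts if her parities agree. With probability $(1+\kappa)^{-n}$ all her bits are right, and Eve's overlap is $v^{2n}$. With probability $\kappa^n(1+\kappa)^{-n}$ all are wrong. Hence
$$R=\nu_1\,\frac{c(v^{2n})-f\,g(\kappa^n)}{n(1+\kappa)^n}.$$
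Substituting Eq. (2), for which $Q_0=4T(1+3\xi)/15\ge Q_1$, gives Eq. (5). Finally, $c(v^{2n})\ge v^{4n}/(2\ln2)$ while $g(\kappa^n)=O(n\kappa^n)$. This proves the sufficiency of Eq. (6).

## APPENDIX B: Secure Key Rates of the Benchmarks

### B.1. Entries of Table 1

For phase encoding with $s=t$, the heralded state at high loss is $(1-t)|\Psi_\pm\rangle\langle\Psi_\pm|+t|11\rangle\langle11|$, where $|\Psi_\pm\rangle=(|10\rangle\pm|01\rangle)/\sqrt2$. Its $X$-basis error rate is $t/2$ and its entropy is $h(t)$. Given Alice's bit, Bob's state has determinant $t(1-t)/2$. The Devetak–Winter rate [26] is therefore
$$\frac R\tau=2t\left[1-h(t/2)-h(t)+h\!\left(\frac{1-\sqrt{1-2t(1-t)}}2\right)\right],$$
which peaks at about 0.110 near $t=0.14$.

For AOPP, Eq. (A2) gives $R/\tau=\min\{t(1-s),\,s(1-s)(1-t)/(1+s)\}$. The best choice is $t=s/(1+2s)$, and maximizing over $s$ gives $1-\sqrt3/2\simeq0.134$.

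### B.2. Proof of Eq. (7)

Define
$$B_e(\rho)=1.2\,(1+\rho)\,h\!\left(\frac{e+\rho/2}{1+\rho}\right).$$
This function is increasing. It is also concave, being the perspective of a concave function evaluated along a line.

*Benchmark (i).* Reference [13] uses 16 phase slices and a tabulated intrinsic error of 2%, so its total error is 6%. Its single-photon term contains $(1+x)\,c\big(0.88/(1+x)\big)$. By convexity of $c$, this is at most $c(0.88)<0.6726$. With mean photon number $\mu$ and $\rho=x/\mu$,
$$16R_{\rm(i)}/\tau\le\mu\left[0.6726\,e^{-\mu}-B_{0.06}(\rho)\right].$$
We have $B_{0.06}(0)>0.3929$ and $B_{0.06}(0.13)>0.680$. A positive rate therefore needs $\rho<0.13$, where concavity gives $B_{0.06}\ge0.3929+2.2\rho$. The function $\mu(0.6726e^{-\mu}-0.3929)$ has its only stationary point at $\mu\simeq0.25$, where it is below 0.033. This proves the first bound.

*Benchmark (ii).* Put $\sigma=2|\alpha|^2$ and $\rho=x/\sigma$. Let Eve collect the lost light, operate the relay, and introduce the dark counts and alignment errors herself. After a true photon click, she holds one of two states with overlap $e^{-2\sigma}$. Her information is then $I(\sigma)=1-c(e^{-2\sigma})$. Any valid analysis of the protocol must therefore give
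$$R_{\rm(ii)}/\tau\le\sigma\left[A(\rho)-I(\sigma)\right],\qquad A(\rho)=1+\rho-B_{0.04}(\rho).$$
The function $A$ is convex, with $A(0)<0.71$, $A(0.25)<0.406$, and $A<0$ for $\rho\ge0.96$. Wherever the rate is positive, it follows that
$$A(\rho)\le\max\{0.71-1.21\rho,\ 0.55-0.57\rho\}.$$

The function $I$ is concave and increasing. It lies above the polygon through $(0,0)$, $(0.05,0.276)$, $(0.1,0.438)$, $(0.2,0.645)$ and $(0.3,0.770)$. Maximizing a quadratic on each segment gives
$$\sigma[0.71-I(\sigma)]<0.0278,\qquad\sigma[0.55-I(\sigma)]<0.0147.$$
Thus $R_{\rm(ii)}/\tau\le\max\{0.0278-1.21x,\ 0.0147-0.57x\}$. When this is positive, it is at most $0.028-1.07x$.

### B.3. Proof of Result 2

For $\xi\le1/3$, every factor of $\psi_n$ decreases with $\xi$. A positive QD rate therefore increases with $\eta_s$, and it also increases with $V$. It is enough to treat $V=0.90$ at the two threshold efficiencies.

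Dividing Eq. (7) by $T$ and setting $x=\eta_s\xi$ gives the lines $0.01086-0.1375\xi$ for (i) and $0.04-1.07\xi$ for (ii). Table 2 compares $\psi_n$ at the right end of each interval with these lines at the left end.

**Table 2.** Values multiplied by $10^3$. The rate $\psi_n$ is rounded down and the lines are rounded up.

| Interval of $\xi$ | $n$ | $\psi_n$ | Line (i) | Line (ii) |
|---|---|---|---|---|
| 0–0.012 | 1 | 42.4 | 10.9 | 40.0 |
| 0.012–0.020 | 1 | 27.5 | 9.3 | 27.2 |
| 0.020–0.025 | 1 | 19.2 | 8.2 | 18.6 |
| 0.025–0.030 | 2 | 13.6 | 7.5 | 13.3 |
| 0.030–0.040 | 2 | 10.7 | 6.8 | 7.9 |
| 0.040–0.055 | 2 | 6.5 | 5.4 | $<0$ |
| 0.055–0.065 | 2 | 3.8 | 3.3 | $<0$ |
| 0.065–0.070 | 2 | 2.5 | 2.0 | $<0$ |
| 0.070–0.080 | 3 | 1.5 | 1.3 | $<0$ |

The QD rate is larger in every row, and both lines are negative for $\xi\ge0.08$. This proves Result 2.

### B.4. Lasers with repetition

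For $e_d=0$, the outcome $y=+1$ has measurement operator $\tau(\hat n_++x/2)$, where $\hat n_+$ counts photons in the symmetric mode. Let Eve apply its square root, and put $r=x/(2\sigma)$. Her error-free states have overlap $e^{-2\sigma}|1-r|/(1+r)$, and the odds of an error are $r/(1+r)$.

The criterion behind Eq. (6) is that the squared overlap exceed these odds [15]. Here it reads $e^{4\sigma}<(1-r)^2/[r(1+r)]$. This forces $r<1/3$ and
$$x=2r\sigma<\frac r2\left[\ln\frac1r-3r\right]<0.109,$$
where the concave middle expression peaks near $r=0.15$. The corresponding distance is below 376 km.

## APPENDIX C: Upper Bounds for the Twin-Field Relay

### C.1. Comparison with a separable measurement

**Lemma.** *Suppose that the relay has measurement operators $M_y=\sum_zW(y|z)|z\rangle\langle z|$ in some orthonormal basis of the two inputs. Let $M'_y=\sum_zW'(y|z)|z\rangle\langle z|$ be a measurement whose operators are all separable between the inputs. Then every achievable key rate is at most*
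$$\Delta=\sup_zD\big(W(\cdot|z)\,\|\,W'(\cdot|z)\big),$$
*where $D$ is the relative entropy.*

*Proof.* Let $\mathcal M$ and $\mathcal M'$ perform these measurements and give the outcome to both users. Let $\varrho$ be any state of the inputs and the users' memories, and let $\omega$ be any state that is separable between the users. Each channel amounts to measuring $z$ and then applying a classical channel. Data processing and the chain rule, as for classical–quantum channels [29], give
$$D(\mathcal M(\varrho)\|\mathcal M'(\omega))\le D(\varrho\|\omega)+\Delta .$$
The state $\mathcal M'(\omega)$ is separable. Hence each round raises the relative entropy of entanglement by at most $\Delta$. Local operations and public communication do not raise it, so it is at most $N\Delta$ after $N$ rounds.

Now let Eve implement the honest relay and keep its entire environment. A protocol producing $\ell$ secure bits can be purified locally so that it outputs a state of fidelity at least $1-\varepsilon$ with an $\ell$-bit private state, where $\varepsilon$ vanishes with the security parameter [30]. This output passes the privacy test with probability at least $1-\varepsilon$. Every separable state passes it with probability at most $2^{-\ell}$ [31]. Data processing gives $(1-\varepsilon)\ell-1\le N\Delta$, which proves the lemma. ∎

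We will use the function $\delta(k,F)=k\ln(k/F)-k+F$, with $\delta(0,F)=F$. An event with probabilities $k\tau+o(\tau)$ and $F\tau+o(\tau)$ under two hypotheses has binary relative entropy $\tau\,\delta(k,F)+o(\tau)$ nats.

### C.2. At most one photon per pulse

The relay is diagonal in the basis $|00\rangle,|\Psi_\pm\rangle,|11\rangle$. Double clicks do not occur, and
$$M_\pm=\tau|\Psi_\pm\rangle\langle\Psi_\pm|+(\tau-\tau^2/2)|11\rangle\langle11| .$$
Take $F_0=49/400$, $F_1=7/12$ and $F_2=25/9$, so that $F_0F_2=F_1^2$. Define
$$M'_\pm=\tau\left[\tfrac{F_0}{2}|00\rangle\langle00|+F_1|\Psi_\pm\rangle\langle\Psi_\pm|+\tfrac{F_2}{2}|11\rangle\langle11|\right].$$

This operator is $\tau F_0/2$ times the average over $\theta$ of $|\phi_\theta\rangle\langle\phi_\theta|$, where
$$|\phi_\theta\rangle=(|0\rangle+ue^{i\theta}|1\rangle)\otimes(|0\rangle\pm ue^{i\theta}|1\rangle),\qquad u^2=F_1/F_0 .$$
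It is therefore separable. The remaining operator $\mathbb 1-M'_+-M'_-$ is diagonal in the product basis and positive for small $\tau$, so it is separable too.

Finally,
$$\delta(0,F_0)=0.1225,\qquad\delta(1,F_1)<0.1224,\qquad\delta(2,F_2)<0.121 .$$
The lemma gives $\limsup_{\tau\to0}C_1/\tau\le0.1225/\ln2<0.177$.

### C.3. Arbitrary light

Equal losses commute with the beam splitter. The relay is therefore diagonal in the photon numbers of the symmetric and antisymmetric input modes. Given these numbers, the detectors click independently, with probability $G(k)=1-(1-\tau)^k$ for a mode holding $k$ photons.

For the comparison measurement, heterodyne each of these modes. On outcome $\gamma$, declare a click with probability $\varphi(|\gamma|^2)$. Every resulting operator is a positive mixture of projectors onto two-mode coherent states. These are product states of the two inputs, so the measurement is separable. It is diagonal in the same basis, with click probability
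$$G'(k)=\int_0^\infty\varphi(\lambda)\,p_k(\lambda)\,d\lambda,\qquad p_k(\lambda)=\frac{e^{-\lambda}\lambda^k}{k!}.$$
The lemma gives $C\le2\sup_kD(G(k)\|G'(k))$, where $D$ is now the binary relative entropy.

To choose $\varphi$, note that $G(k)=\int_0^\infty\chi(\lambda)p_k(\lambda)\,d\lambda$ for
$$\chi(\lambda)=1-\frac{e^{-\lambda\tau/(1-\tau)}}{1-\tau}.$$
This function lies in $[0,1]$ for $\lambda\ge1$, and equals $\tau(\lambda-1)+O(\tau^2)$ on $[0,9]$. For $\tau<0.1$, set $\varphi=\chi$ on $[9,\infty)$, set $\varphi=1$ on $[5.6,\ 5.6+0.1065\,e^{5.6}\tau]$, and set $\varphi=0$ elsewhere. For each fixed $k$, the ratio $G'(k)/\tau$ then tends to
$$F(k)=0.1065\,\frac{5.6^k}{k!}+\int_9^\infty(\lambda-1)p_k(\lambda)\,d\lambda=0.1065\,\frac{5.6^k}{k!}+k\sum_{i\le k}p_i(9)+9p_k(9).$$

We next check that the limit can be exchanged with the supremum. Since $\varphi$ and $\chi$ differ only on $[0,9]$, there is a constant $K$ with $|G-G'|\le K\tau\,9^k/k!$. For $k\ge1$ we also have $G\ge\tau$ and $1-G\ge2^{-k}$. For all $k$ above a threshold independent of $\tau$, the relative entropy in nats therefore obeys
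$$\frac{D(G\|G')}{\tau}\le\frac{(G-G')^2}{\tau\,G'(1-G')}\le\frac{4K^2\,162^k}{(k!)^2}.$$
This tends to zero as $k\to\infty$, uniformly in $\tau$. Consequently,
$$\limsup_{\tau\to0}\frac{C}{\tau}\le\frac{2}{\ln2}\,\sup_k\delta(k,F(k)).$$

**Table 3.** Values of $F(k)$ and upper bounds on $\delta(k,F(k))$.

| $k$ | $F(k)$ | $\delta\le$ | $k$ | $F(k)$ | $\delta\le$ |
|---|---|---|---|---|---|
| 0 | 0.1076 | 0.1077 | 6 | 6.622 | 0.031 |
| 1 | 0.6076 | 0.106 | 7 | 6.971 | 0.001 |
| 2 | 1.727 | 0.021 | 8 | 7.386 | 0.025 |
| 3 | 3.316 | 0.016 | 9 | 8.062 | 0.053 |
| 4 | 4.888 | 0.087 | 10 | 9.017 | 0.052 |
| 5 | 6.013 | 0.091 | 11 | 10.159 | 0.034 |

Table 3 covers $k\le11$. For $k\ge12$, write
$$F(k)-k=0.1065\,\frac{5.6^k}{k!}-\int_0^9(\lambda-1)p_k(\lambda)\,d\lambda .$$
The first term lies between 0 and 0.22. The integral lies between $-1/13!$ and $8\sum_{i\ge13}p_i(9)<0.995$. Thus $|F(k)-k|<1$, and $\delta(k,F)\le(F-k)^2/F<1/11$.

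The supremum is therefore at most 0.1077, which gives
$$\limsup_{\tau\to0}\frac{C}{\tau}\le\frac{0.2154}{\ln2}<0.311 .$$
This completes the proof of Result 3.

### Data availability

No experiments or simulations were performed. All computed values are evaluations of the expressions given above.

## References

1. S. Pirandola, R. Laurenza, C. Ottaviani, and L. Banchi, "Fundamental limits of repeaterless quantum communications," Nat. Commun. **8**, 15043 (2017).
2. M. Lucamarini, Z. L. Yuan, J. F. Dynes, and A. J. Shields, "Overcoming the rate–distance limit of quantum key distribution without quantum repeaters," Nature **557**, 400 (2018).
3. X. Ma, P. Zeng, and H. Zhou, "Phase-matching quantum key distribution," Phys. Rev. X **8**, 031043 (2018).
4. M. Curty, K. Azuma, and H.-K. Lo, "Simple security proof of twin-field type quantum key distribution protocol," npj Quantum Inf. **5**, 64 (2019).
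5. J. Lin and N. Lütkenhaus, "Simple security analysis of phase-matching measurement-device-independent quantum key distribution," Phys. Rev. A **98**, 042332 (2018).
6. X.-B. Wang, Z.-W. Yu, and X.-L. Hu, "Twin-field quantum key distribution with large misalignment error," Phys. Rev. A **98**, 062323 (2018).
7. H. Xu, Z.-W. Yu, C. Jiang, X.-L. Hu, and X.-B. Wang, "Sending-or-not-sending twin-field quantum key distribution: Breaking the direct transmission key rate," Phys. Rev. A **101**, 042330 (2020).
8. M. Wu, J. Mi, J. Li, et al., "Twin-field quantum key distribution using Gaussian-modulated coherent states," arXiv:2612.09679 (2026).
9. S. Pirandola, "End-to-end capacities of a quantum communication network," Commun. Phys. **2**, 51 (2019).
10. M. Bozzio, M. Vyvlecka, M. Cosacchi, et al., "Enhancing quantum cryptography with quantum dot single-photon sources," npj Quantum Inf. **8**, 104 (2022).
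11. X.-B. Liu, S.-T. Lyu, and H.-L. Yin, "Quantum dot source-based twin-field quantum key distribution," Opt. Lett. **51**, 644 (2026).
12. S.-T. Lyu, R.-Z. Liu, and H.-L. Yin, "Twin-field quantum key distribution with coherent single-photon state," Front. Phys. **21**, 083204 (2026).
13. P. Kumar, "Quantum key distribution with a negatively charged quantum dot single-photon source," arXiv:2601.18518 (2026).
14. U. M. Maurer, "Secret key agreement by public discussion from common information," IEEE Trans. Inf. Theory **39**, 733 (1993).
15. J. Bae and A. Acín, "Key distillation from quantum channels using two-way communication protocols," Phys. Rev. A **75**, 012334 (2007).
16. M. Czechlewski, A. Grudka, S. Ishizaka, and A. Wójcik, "Entanglement purification protocol for a mixture of a pure entangled state and a pure product state," Phys. Rev. A **80**, 014303 (2009).
17. M. J. Fischer and R. N. Wright, "Multiparty secret key exchange using a random deal of cards," in *Advances in Cryptology, CRYPTO '91* (Springer, 1992).
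18. S. Das, S. Bäuml, M. Winczewski, and K. Horodecki, "Universal limitations on quantum key distribution over a network," Phys. Rev. X **11**, 041016 (2021).
19. S. Pirandola, "Improved two-way capacity upper bounds for amplitude-damping channels," arXiv:2611.29650 (2026).
20. J. I. Cirac, P. Zoller, H. J. Kimble, and H. Mabuchi, "Quantum state transfer and entanglement distribution among distant nodes in a quantum network," Phys. Rev. Lett. **78**, 3221 (1997).
21. W. Yao, R.-B. Liu, and L. J. Sham, "Theory of control of the spin-photon interface for quantum networks," Phys. Rev. Lett. **95**, 030504 (2005).
22. X. Ding, Y.-P. Guo, M.-C. Xu, et al., "High-efficiency single-photon source above the loss-tolerant threshold for efficient linear optical quantum computing," Nat. Photon. **19**, 387 (2025).
23. K. Azuma, K. Tamaki, and W. J. Munro, "All-photonic intercity quantum key distribution," Nat. Commun. **6**, 10171 (2015).
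24. M. S. Winnel, S. Juárez, C. Perumangatt, T. Paraiso, and R. M. Stevenson, "Beyond twin-field quantum key distribution with fast classical feedforward," arXiv:2604.16174 (2026).
25. M. Christandl, R. König, and R. Renner, "Postselection technique for quantum channels with applications to quantum cryptography," Phys. Rev. Lett. **102**, 020504 (2009).
26. I. Devetak and A. Winter, "Distillation of secret key and entanglement from quantum states," Proc. R. Soc. A **461**, 207 (2005).
27. R. Renner, "Security of quantum key distribution," Int. J. Quantum Inf. **6**, 1 (2008).
28. M. Tomamichel, R. Colbeck, and R. Renner, "A fully quantum asymptotic equipartition property," IEEE Trans. Inf. Theory **55**, 5840 (2009).
29. M. M. Wilde, M. Berta, C. Hirche, and E. Kaur, "Amortized channel divergence for asymptotic quantum channel discrimination," Lett. Math. Phys. **110**, 2277 (2020).
30. K. Horodecki, M. Horodecki, P. Horodecki, and J. Oppenheim, "General paradigm for distilling classical key from quantum states," IEEE Trans. Inf. Theory **55**, 1898 (2009).
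31. M. M. Wilde, M. Tomamichel, and M. Berta, "Converse bounds for private communication over quantum channels," IEEE Trans. Inf. Theory **63**, 1792 (2017).
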